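\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\title{The dual system of a twisted spectral triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\nn}{\mathsf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
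\DeclareMathOperator{\sign}{sign}

\begin{document}
\maketitle

\begin{abstract}
The hypoelliptic construction of Connes and Moscovici, together with its Thom isomorphism, is extended from foliations to twisted spectral triples. When the twist comes from a one-parameter group along which the twisted commutators grow polynomially, the crossed product by that group carries an ordinary spectral triple, and finite summability is preserved. Any faster growth allows counterexamples. For a Lipschitz regular triple with an arbitrary twist, the construction applies after an enlargement of the algebra and raises the dimension by at most one. On the crossed product, twisted gauge transformations are unitary equivalences, so all of them preserve self-adjointness. Finally, the dimension of the Connes--Moscovici spectral triple for diffeomorphism-invariant geometry is shown to be the least possible, in every codimension.
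\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\parskip=1ex

\section{Introduction}

In the spectral description of the standard model, gauge invariance is a form of unitary equivalence. The geometry is a spectral triple $(\A,\HH,D)$, the gauge fields are one-forms $\omega=\sum_j a_j[D,b_j]$, and a unitary $u\in\A$ maps $D+\omega$ to $u(D+\omega)u^*$ \cite{Co96}. Self-adjointness and the spectrum are thus gauge invariant.

Some geometries do not fit this scheme. A finitely summable spectral triple yields a trace on $\A$ \cite{Co89}, which rules out algebras of type III. Connes and Moscovici \cite{CM08} got round this by asking instead for the boundedness of
\[
[D,a]_\rho:=Da-\rho(a)D,
\]
with $\rho$ an automorphism of $\A$. The same device was later applied to the scalar sector of the standard model \cite{DM}. Landi and Martinetti \cite{LM} derived the twisted gauge fields from Morita equivalence, and found the transformation law
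\begin{equation}\label{eq:law}
D+\omega\;\longmapsto\;\rho(u)(D+\omega)u^*=D+\rho(u)[D,u^*]_\rho+\rho(u)\,\omega\,u^* .
\end{equation}
As they observed, this need not preserve self-adjointness.

For operator algebras, the way from type III to type II is the \emph{dual system}: the crossed product by the modular group \cite{Ta}. When they introduced twisted spectral triples, Connes and Moscovici proposed to extend to them ``the analogue of the hypoelliptic construction on the dual system together with the corresponding Thom isomorphism'' \cite[\S1]{CM08}. Two kinds of reduction to ordinary spectral triples are known.
\begin{itemize}
\item For a foliation of codimension $n$, one passes to the bundle of transverse metrics, whose fibre has dimension $\nu=n(n+1)/2$ \cite{Co86,HS}. There a hypoelliptic operator gives a spectral triple of dimension $\nu+2n$ \cite{CM95}. For $n=1$ this is the dual system of a twisted triple of dimension one.
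\item Any Lipschitz regular twisted triple becomes ordinary when $D$ is replaced by $\sign(D)\log(1+|D|)$ \cite{GMR}. This keeps the algebra and the $K$-homology class, but in general destroys finite summability.
\end{itemize}
This leaves the following questions.
\begin{itemize}
\item Does the dual system of a finitely summable twisted triple carry an ordinary, finitely summable one, related to it by the Thom isomorphism?
\item What does the law \eqref{eq:law} become on the dual system?
\item The bundle of metrics has dimension $\nu+n$. Is the larger value $\nu+2n$ forced, or is it due to the choice of operator?
\end{itemize}

We answer the three questions. Let $\rho=\sigma_{-i}$ for a one-parameter group $\sigma$, let $D$ have dimension $p$, and suppose that $\|[D,\sigma_t(a)]_\rho\|=O(|t|^k)$. In \S\ref{sec:dual} we construct an ordinary spectral triple of dimension at most $(k+1)p+1$ on the crossed product by $\sigma$, and identify its class as the Thom transform of that of $D$ (Theorem~\ref{thm:main}). If one may enlarge the algebra, no group has to be given: every Lipschitz regular twisted triple of dimension $p$ has an ordinary dual of dimension at most $p+1$ (Corollary~\ref{cor:any}). In \S\ref{sec:gauge} the law \eqref{eq:law} is shown to be a unitary equivalence of the dual operator, for every $u$ (Proposition~\ref{prop:gauge}). The limits of the construction are the subject of \S\ref{sec:opt}. The dimension $\nu+2n$ cannot be lowered by any Fredholm module in the fundamental class (Theorem~\ref{thm:opt}). For each growth rate faster than all polynomials, there is a finitely summable twisted triple whose dual class is not finitely summable (Theorem~\ref{thm:fail}). The setting is fixed in \S\ref{sec:setting}, and the estimates that involve no twist are in the Appendix. We do not study the regularity or the dimension spectrum of the dual triple.

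The use of a vertical operator of higher order, followed by a root of the total operator, comes from \cite{CM95}. For ordinary spectral triples, crossed products by equicontinuous actions are treated in \cite{BMR,HSWZ}, and actions of polynomial growth in \cite{FGM}, where the result is a higher order triple built from operators that anticommute exactly. Here the twist prevents the horizontal and vertical operators from anticommuting. Theorem~\ref{thm:main} does not assume Lipschitz regularity; other ways to dispense with it are found in \cite{Ka,MR}. The proof of Theorem~\ref{thm:opt} rests on the polynomial divergence of horocycles, which also governs their slow entropy \cite{KVW}. The idea that dynamics bounds the size of commutators from below goes back to \cite{Vo}. For other obstructions to finite summability see \cite{Co89,Pu}.

\section{Twisted spectral triples and their dual systems}\label{sec:setting}

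This section fixes the hypotheses and recalls the crossed product. We write $\la T\ra=(1+T^2)^{1/2}$. Inner products are linear on the right, and the constants $C$ may change from line to line.

\subsection{Modular twists}

Let $A$ be a separable unital $C^*$-algebra, unitally represented on $\HH$, and $\A$ a dense unital $*$-subalgebra. A twisted spectral triple $(\A,\HH,D;\rho)$ consists of a self-adjoint operator $D$ with compact resolvent and an automorphism $\rho$ of $\A$ with $\rho(a^*)=\rho^{-1}(a)^*$, such that each $a\in\A$ preserves $\Dom D$ and $[D,a]_\rho$ is bounded. It is \emph{Lipschitz regular} if the $[|D|,a]_\rho$ are bounded too. It has \emph{dimension at most $p$} if the number $N_D(R)$ of eigenvalues in $[-R,R]$ is $O(R^p)$.

An ordinary spectral triple $(\B,\widetilde\HH,\DD)$ may be non-unital. Each $b\in\B$ then preserves $\Dom\DD$, with $[\DD,b]$ bounded and $b\la\DD\ra^{-1}$ compact. It has dimension at most $q$ if these compact operators are in $\LL^{q,\infty}$.

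\begin{dfn}
The twist is \emph{modular} if there is a strongly continuous group $(\sigma_t)_{t\in\R}$ of $*$-automorphisms of $A$ for which the elements of $\A$ are entire, $\sigma_z(\A)=\A$ for $z\in\C$, and $\rho=\sigma_{-i}$. It has \emph{growth $k\geq0$} if for each $a\in\A$
\begin{equation}\label{eq:growth}
\|[D,\sigma_t(a)]_\rho\|\leq C_a(1+|t|)^k\qquad(t\in\R).
\end{equation}
\end{dfn}

\begin{exl}\label{ex:conf}
Let $(\A,\HH,D_0)$ be an ordinary spectral triple, and $g$ a bounded self-adjoint operator such that $\sigma_z=\Ad e^{izg}$ preserves $\A$. Then $D=e^{g/2}D_0e^{g/2}$ has a modular twist, with
\begin{equation}\label{eq:conf}
[D,a]_\rho=e^{g/2}\,[D_0,\sigma_{-i/2}(a)]\,e^{g/2}.
\end{equation}
The growth is $1$ if $g\in\A$. The other basic example of \cite{CM08,Mo} is the crossed product of $C^\infty(M)$ by a group of conformal diffeomorphisms, such as any group of orientation preserving diffeomorphisms of the circle. There $\sigma_t$ multiplies each group element by an imaginary power of its conformal factor, and the growth is again $1$.
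\end{exl}

\begin{rem}
The flips used in particle physics reduce to this case. Let $\rho=\theta\sigma_{-i}$, with $\theta$ an involutive $*$-automorphism that preserves $\A$ and commutes with $\sigma$. Then $\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$ has the modular twist $\sigma_{-i}$ for the representation $a\oplus\theta(a)$.
\end{rem}

If the triple is even, $\Gamma$ denotes its grading. If it is odd, we replace $\HH$ by $\HH\otimes\C^2$ and $D$ by $D\otimes\gamma_1$, and put $\Gamma=1\otimes\gamma_2$, where the $\gamma_j$ are the Pauli matrices. The dual triple will then be graded by $1\otimes\gamma_3$. In both cases $\Gamma$ is a symmetry that commutes with $A$ and anticommutes with $D$.

\subsection{The dual system}

On $\widetilde\HH=L^2(\R,\HH)$, let $t$ be the multiplication by the variable, and
\[
s=-i\frac{d}{dt},\qquad y=e^{s},\qquad \lambda_\tau=e^{-i\tau s},\qquad (\pi(a)\psi)(t)=\sigma_{-t}(a)\psi(t).
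\]
Since $\lambda_\tau\pi(a)\lambda_{-\tau}=\pi(\sigma_\tau(a))$, this represents $B=A\rtimes_\sigma\R$. Let $\B\subset B$ be the dense $*$-subalgebra generated by the $\pi(a)f(s)$, with $a\in\A$ and $f\in C_c^\infty(\R)$.

\begin{lem}\label{lem:shift}
Let $u\in\R$, and let $T$ be a bounded holomorphic function, with values in the bounded operators on $\HH$, near the closed strip between $\R$ and $\R-iu$. Then $T(t)$ preserves $\Dom y^u$, and $y^uT(t)=T(t-iu)y^u$ there.
\end{lem}
\begin{proof}
A vector $\psi$ is in $\Dom y^u$ if and only if $\tau\mapsto e^{i\tau s}\psi=\psi(\cdot+\tau)$ extends continuously to the strip, holomorphically inside. The value at $-iu$ is then $y^u\psi$. For $T(t)\psi$ the required extension is $T(t+\tau)e^{i\tau s}\psi$.
\end{proof}

Let $X=y\otimes D$, the direct sum of the self-adjoint operators $\lambda y$ over the eigenvalues $\lambda$ of $D$. For a scalar function $\phi$ as in the lemma, and for $a\in\A$, one gets
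\begin{equation}\label{eq:shift}
X\phi(t)=\phi(t-i)X,\qquad |X|^{1/2}\phi(t)=\phi(t-\tfrac i2)|X|^{1/2},\qquad y\,\pi(\rho(a))=\pi(a)\,y .
\end{equation}
By the last relation, $y$ absorbs the twist.

The same formulas represent $B$ on the Hilbert $A$-module $L^2(\R)\otimes A$. With $\chi_\kappa(t)=t(t^2+\kappa^2)^{-1/2}$ this is an odd Kasparov module, whose class $\Theta\in KK^1(B,A)$ does not depend on $\kappa>0$. Up to Takai duality it is the Thom element of the dual action, and so it is a $KK$-equivalence \cite{Co81,FS}. It is natural for equivariant homomorphisms. For the trivial action it is the exterior product with the fundamental class of the $s$-line.

\section{The dual spectral triple}\label{sec:dual}

In this section the twist is modular of growth $k$, and $m=k+1$. The commutators of $X$ with $\B$ grow like $|t|^k$, so we add a vertical operator of order $m$. Because of \eqref{eq:shift} it has to be holomorphic in a strip. Put
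\[
w(z)=(z^2+c^2)^{1/2},\qquad v(z)=z\,w(z)^k .
\]
For $|\mathrm{Im}\,z|\leq2$ and $t=\mathrm{Re}\,z$, the derivatives of $v$ and $w^m$ at $z$ are $O(w(t)^k)$, uniformly for large $c$. As $w(t)^k\leq w(t)^m/c$, we can fix $c$ so large that on this strip
\begin{equation}\label{eq:c}
|v(z)-v(t)|+|w(z)^m-w(t)^m|\leq\tfrac18\,w(t)^m .
\end{equation}
Define $V=v(t)$, $W=w(t)^m$, and
\begin{equation}\label{eq:Q}
Q=\Gamma V+X\quad\text{on }\Dom V\cap\Dom X,\qquad \DD=Q\la Q\ra^{-k/m}.
\end{equation}

\begin{thm}\label{thm:main}
Let $(\A,\HH,D;\rho)$ have a modular twist of growth $k$.
\begin{enumerate}
\item[(i)] $Q$ is self-adjoint, and $(\B,\widetilde\HH,\DD)$ is an ordinary spectral triple of the opposite parity.
\item[(ii)] If $D$ has dimension at most $p$, then $\DD$ has dimension at most $(k+1)p+1$.
\item[(iii)] $F=D\la D\ra^{-1}$ commutes with $A$ modulo compact operators, and $[\DD]=\Theta\otimes_A[F]$ in the $K$-homology of $B$.
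\end{enumerate}
\end{thm}

In (iii), $[F]$ is the class of the triple before any doubling. The conventions for odd Kasparov products only affect an overall sign. The proof takes up \S\ref{sub:sa}--\ref{sub:thom}.

\subsection{Self-adjointness}\label{sub:sa}

\begin{prop}\label{prop:sa}
$Q$ is self-adjoint, and $\|W\psi\|+\|X\psi\|\leq C\|\la Q\ra\psi\|$ on its domain.
\end{prop}
\begin{proof}
Let $R_n(z)=n/(n+w(z)^m)$. By \eqref{eq:c}, $|R_n|\leq1$ on the strip, and $R_n\to1$ pointwise. The operator $R_n(t)$ maps $\Dom X$ into $\Dom Q$, so $Q$ is densely defined and symmetric. For a bounded holomorphic $\phi$ which is real on $\R$, and for $\psi\in\Dom X$, \eqref{eq:shift} and $\Gamma X=-X\Gamma$ give
\begin{equation}\label{eq:cross}
2\,\mathrm{Re}\la\Gamma\phi(t)\psi,X\psi\ra=\la\psi,\Gamma(\phi(t)-\phi(t-i))X\psi\ra .
\end{equation}
Take $\psi\in\Dom Q$ and $\phi=vR_n$, move the function of $t$ to the left, and let $n\to\infty$. Dominated convergence and \eqref{eq:c} give $2|\mathrm{Re}\la\Gamma V\psi,X\psi\ra|\leq\frac18\|W\psi\|\|X\psi\|$. Since $W^2\leq2V^2+C$, it follows that
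\begin{equation}\label{eq:ell}
\|V\psi\|^2+\|X\psi\|^2\leq2\|Q\psi\|^2+C\|\psi\|^2 .
\end{equation}

Now let $\psi\in\Dom Q^*$ and $\psi_n=R_n(t+i)\psi\in\Dom V$. For $\varphi\in\Dom X$, the equality $\la QR_n(t)\varphi,\psi\ra=\la R_n(t)\varphi,Q^*\psi\ra$ reads
\[
\la X\varphi,\psi_n\ra=\la\varphi,\,R_n(t)Q^*\psi-\Gamma VR_n(t)\psi\ra .
\]
Hence $\psi_n\in\Dom Q$, and
\[
Q\psi_n=R_n(t)Q^*\psi+r_n(t)\Gamma V\psi_n,\qquad r_n(t)=\frac{w(t)^m-w(t+i)^m}{n+w(t)^m}.
\]
As $|r_n|\leq\frac18$, \eqref{eq:ell} shows that $V\psi_n$ and $X\psi_n$ are bounded. Since $\psi_n\to\psi$ and $V,X$ are closed, $\psi\in\Dom Q$.
\end{proof}

By the Heinz inequality, for $0\leq\theta\leq1$,
\begin{equation}\label{eq:heinz}
\|W^\theta\psi\|+\||X|^\theta\psi\|\leq C\|\la Q\ra^\theta\psi\|\qquad(\psi\in\Dom\la Q\ra^\theta).
\end{equation}

\subsection{Commutators and summability}

\begin{prop}\label{prop:comm}
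Each $b\in\B$ preserves $\Dom\DD$, and $[\DD,b]$ is bounded.
\end{prop}
\begin{proof}
The operators with this property form a $*$-algebra, so let $b=\pi(a)f(s)$. By Lemma~\ref{lem:damp} with $\alpha=k/m$, and by \eqref{eq:heinz}, it is enough to show for $\psi,\varphi\in\Dom Q$ that
\begin{equation}\label{eq:form}
|\la Q\psi,b\varphi\ra-\la\psi,bQ\varphi\ra|\leq C\,\|w(t)^{k/2}\psi\|\,\|w(t)^{k/2}\varphi\| .
\end{equation}
Write $f(s)=\int\hat f(\tau)\lambda_\tau\,d\tau$, with $\hat f$ a Schwartz function. Since $w(t-\tau)\leq(1+|\tau|)w(t)$, the norm of $\lambda_\tau$ on each $\Dom w(t)^j$ grows polynomially in $\tau$. So $f(s)$ is bounded on these domains, and so is $yf(s)$, which has the same form.

The contribution of $\Gamma V$ to \eqref{eq:form} is $\la\psi,\Gamma\pi(a)[V,f(s)]\varphi\ra$. It obeys the bound, because
\[
[V,\lambda_\tau]=(v(t)-v(t-\tau))\lambda_\tau,\qquad |v(t)-v(t-\tau)|\leq C(1+|\tau|)^{m}w(t)^k .
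\]

For the contribution of $X$, note that the projections $1_{[-N,N]}(D)$ commute with $X$ and $W$. We may thus assume that $\psi$ and $\varphi$ take values in a finite sum of eigenspaces of $D$. Put $a'=\rho^{-1}(a)$ and $\varphi'=yf(s)\varphi$. By \eqref{eq:shift},
\[
\la X\psi,b\varphi\ra-\la\psi,bX\varphi\ra=\la D\psi,\pi(a')\varphi'\ra-\la\psi,\pi(a)D\varphi'\ra
=\int\la\psi(t),[D,\sigma_{-t}(a')]_\rho\,\varphi'(t)\ra\,dt ,
\]
and \eqref{eq:growth} gives the bound.
\end{proof}

\begin{prop}\label{prop:sum}
For $b\in\B$ there is a constant $C$ such that, for $R\geq1$, at most $CR\,N_D(R^m)$ singular values of $b\la\DD\ra^{-1}$ exceed $C/R$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:shift} with $u=\pm1$, the operator $\cosh(s)\,b^*$ is bounded. So we may replace $b$ by $1/\cosh s$. By \eqref{eq:heinz}, one has $1+t^2+|X|^{2/m}\leq C\la\DD\ra^2$ as quadratic forms. In the spectral representation of $s$, the left hand side is the direct sum, over the eigenvalues $\lambda$ of $D$, of
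\[
1-\partial_s^2+|\lambda|^{2/m}e^{2s/m}.
\]
We decrease this form by imposing Neumann conditions at the integers and replacing $e^{2s/m}$ by $e^{2n/m}$ on $[n,n+1]$. On that interval $1/\cosh s\leq Ce^{-|n|}$. By the min-max principle it remains to count the triples $(n,j,\lambda)$, with $n\in\Z$ and $j\geq0$, such that
\[
1+\pi^2j^2+|\lambda|^{2/m}e^{2n/m}<R^2e^{-2|n|}.
\]
Here $|\lambda|\leq R^m$, and for each $n$ there are at most $2Re^{-|n|}$ values of $j$. Summing over $n$ gives the result.
\end{proof}

This proves (i) and (ii) of Theorem~\ref{thm:main}.

\subsection{The Thom isomorphism}\label{sub:thom}

The operator $\widetilde F=Q\la Q\ra^{-1}$ differs from $\DD\la\DD\ra^{-1}$ by a function of $Q$ that vanishes at infinity. So it is a Fredholm module over $B$ representing $[\DD]$. We write $\equiv$ for equality modulo compact operators. For $\xi\in L^2(\R)\otimes A$, let $T_\xi:\HH\to\widetilde\HH$ be given by $(T_\xi h)(t)=\xi(t)h$. By the criterion of Connes and Skandalis \cite[Appendix A]{CS}, \cite[\S18.4]{Bl}, $\widetilde F$ represents $\Theta\otimes_A[F]$ if
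\begin{equation}\label{eq:CS}
\widetilde FT_\xi\equiv T_\xi F\quad\text{for all }\xi,\qquad b\,\{S_\kappa,\widetilde F\}\,b^*\geq0\ \text{ modulo compacts, for all }b\in B .
\end{equation}
Here $S_\kappa=\Gamma\chi_\kappa(t)$, and the braces denote the anticommutator. Part (iii) therefore follows from the next two lemmas.

\begin{lem}
One has $[F,a]\equiv0$ for $a\in A$, and the first condition in \eqref{eq:CS} holds.
\end{lem}
\begin{proof}
First let $\xi\in L^2(\R)$ be scalar. An eigenspace of $|D|$ with eigenvalue $\lambda>0$ can be written $\C^2\otimes\C^d$, with $\Gamma=\gamma_3\otimes1$ and $D=\lambda\gamma_1\otimes1$. There $Q=Q_\lambda\otimes1$, with $Q_\lambda=\gamma_3V+\lambda\gamma_1y$.

As $\lambda\to\infty$, $\lambda^{-1}Q_\lambda\to\gamma_1y$ pointwise on $\Dom V\cap\Dom y$. This is a core for $y$, since $yR_n(t)=R_n(t-i)y$. So the convergence holds in the strong resolvent sense. The limit has no kernel, hence $Q_\lambda\la Q_\lambda\ra^{-1}\to\sign(\gamma_1y)=\gamma_1$ strongly. Thus $\widetilde FT_\xi-T_\xi F$ is a direct sum of finite rank blocks whose norms tend to zero, and it is compact.

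For scalar $\xi,\eta$ and $b\in B$ it follows that $T_\xi^*bT_\eta$ commutes with $F$ modulo compacts. Taking $b=\pi(a)f(s)$ and letting $f(s)$ tend strongly to $1$, the same holds for $\int\bar\xi(t)\eta(t)\sigma_{-t}(a)\,dt$. Such elements are dense in $A$. Finally $T_{\xi\otimes a}=T_\xi a$, which gives the condition for all $\xi$.
\end{proof}

\begin{lem}
The second condition in \eqref{eq:CS} holds.
\end{lem}
\begin{proof}
The class of $b\{S_\kappa,\widetilde F\}b^*$ in the Calkin algebra does not depend on $\kappa$. Indeed, $K=b(\chi_\kappa-\chi_{\kappa'})(t)b^*$ is a compact operator of the module $L^2(\R)\otimes A$, hence a norm limit of sums of operators $T_\xi T_\eta^*$. By the previous lemma $\{\Gamma T_\xi T_\eta^*,\widetilde F\}\equiv T_\xi\{\Gamma,F\}T_\eta^*=0$, so $\{\Gamma K,\widetilde F\}\equiv0$. It is therefore enough to prove that $\{S_\kappa,\widetilde F\}\geq-C/\kappa$ for large $\kappa$.

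Let $\delta(z)=\chi_\kappa(z+\frac i2)-\chi_\kappa(z-\frac i2)$, so that $|\delta|\leq C/\kappa$ on $\R$. For $\psi\in\Dom Q$, \eqref{eq:cross} and \eqref{eq:shift} give
\[
2\,\mathrm{Re}\la S_\kappa\psi,Q\psi\ra=2\la\psi,\chi_\kappa(t)V\psi\ra+\big\la|X|^{1/2}\psi,\,\Gamma\delta(t)\sign(D)|X|^{1/2}\psi\big\ra .
\]
The first term is non-negative. By \eqref{eq:heinz} the sum is at least $-\frac C\kappa\la\psi,\la Q\ra\psi\ra$.

Next, with $\mu=(1+r^2)^{1/2}$, one has the strongly convergent integral
\[
\widetilde F=\frac1\pi\int_0^\infty\big((Q+i\mu)^{-1}+(Q-i\mu)^{-1}\big)\,dr .
\]
If $\psi=(Q\pm i\mu)^{-1}\varphi$, then $\mathrm{Re}\la S_\kappa\varphi,\psi\ra=\mathrm{Re}\la S_\kappa\psi,Q\psi\ra$. Hence
\[
2\,\mathrm{Re}\la S_\kappa\varphi,\widetilde F\varphi\ra\geq-\frac C\kappa\cdot\frac2\pi\int_0^\infty\big\la\varphi,\la Q\ra(\la Q\ra^2+r^2)^{-1}\varphi\big\ra\,dr=-\frac C\kappa\|\varphi\|^2 .\qedhere
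\]
\end{proof}

\subsection{Arbitrary twists}

When no one-parameter group is given, $D$ supplies one. Let $K$ be the sum of $|D|$ and the projection onto $\ker D$, and let $\alpha_t=\Ad K^{it}$.

\begin{cor}\label{cor:any}
Let $(\A,\HH,D;\rho)$ be Lipschitz regular of dimension at most $p$, with any twist. Let $A'$ be the $C^*$-algebra generated by the $\alpha_t(a)$, $a\in A$. Then $A'\rtimes_\alpha\R$ carries an ordinary spectral triple of dimension at most $p+1$. Its class is the Thom transform of a class on $A'$ that restricts to $[F]$ on $A$.
\end{cor}
\begin{proof}
For $a\in\A$, the operator $KaK^{-1}=\rho(a)+[K,a]_\rho K^{-1}$ is bounded, and so is $Ka^*K^{-1}$. By the three lines theorem, $\alpha_z(a)$ is holomorphic for $|\mathrm{Im}\,z|<1$. So $\alpha$ is strongly continuous on $A'$, and $A'$ is separable. Let $\A'$ be the $*$-algebra generated by the entire elements
\[
a_{\varepsilon,z}=\int e^{-(t-z)^2/\varepsilon}\alpha_t(a)\,dt\qquad(a\in\A,\ \varepsilon>0,\ z\in\C).
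\]
It is dense in $A'$ and stable under all $\alpha_z$.

Put $F_0=DK^{-1}$. For $a\in\A$, the operator $K[F_0,a]=[D,a]_\rho-[K,a]_\rho F_0$ is bounded, and $K[F_0,\alpha_t(a)]$ has the same norm. Entire elements $a'$ preserve $\Dom D$ and satisfy $Da'-\alpha_{-i}(a')D=K[F_0,a']$. For $a'=a_{\varepsilon,z}$ this is bounded uniformly in $\mathrm{Re}\,z$. By the Leibniz rule, $(\A',\HH,D;\alpha_{-i})$ has a modular twist of growth $0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Twisted gauge transformations}\label{sec:gauge}

We now transport the gauge theory of \cite{LM} to the dual system. The twist is modular of growth $k$. Let $\cC$ be the space of entire functions $\psi:\C\to\Dom D$ that decay faster than any power of $|z|$ on each horizontal strip, in the graph norm. On $\cC$ the operator $y$ is the translation $\psi(z)\mapsto\psi(z-i)$.

\begin{lem}
For $a\in\A$, the function $z\mapsto[D,\sigma_z(a)]_\rho$ is entire, with polynomial growth on horizontal strips. The space $\cC$ is invariant under $\pi(\A)$ and is a core for $Q$.
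\end{lem}
\begin{proof}
For $h,h'\in\Dom D$, the function $\la Dh,\sigma_z(a)h'\ra-\la h,\sigma_{z-i}(a)Dh'\ra$ is entire and bounded on strips. On each horizontal line it is at most $C(1+|z|)^k\|h\|\|h'\|$, by \eqref{eq:growth}. The three lines theorem, applied after division by $(z+iL)^k$ with $L$ large, makes this bound uniform on strips. The first claim and the invariance of $\cC$ follow.

Given $\psi\in\Dom Q$, apply $1_{[-N,N]}(D)$, then $f(s/n)$ with $f\in C_c^\infty(\R)$ and $f(0)=1$, then $e^{-\varepsilon t^2}$. The result is in $\cC$. Each step converges to the identity in the graph norms of $X$ and $W$, by \eqref{eq:shift} and the proof of Proposition~\ref{prop:comm}.
\end{proof}

A finite family $(a_j,b_j)$ in $\A$ gives a twisted one-form $\sum_ja_j[D,b_j]_\rho$. It also gives an entire function through that one-form, and an operator on $\cC$:
\[
\omega(z)=\sum\nolimits_j\sigma_{-z}(a_j)[D,\sigma_{-z}(b_j)]_\rho,\qquad Q_\omega=\Gamma V+y\,(D+\omega(t)).
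\]
For a unitary $u\in\A$, let $\omega^u(t)$ be the transform \eqref{eq:law} of $\omega(t)$ by $u_t=\sigma_{-t}(u)$. By the Leibniz rule it again comes from a finite family.

\begin{prop}\label{prop:gauge}
On $\cC$ the following hold.
\begin{enumerate}
\item[(i)] $Q_\omega=Q+\sum_j\pi(\rho^{-1}(a_j))[Q,\pi(b_j)]$ is an ordinary inner fluctuation of $Q$.
\item[(ii)] $Q_\omega$ is symmetric if and only if $\omega(t)^*=\omega(t-i)$ for all real $t$.
\item[(iii)] $Q_{\omega^u}=\pi(u)\,Q_\omega\,\pi(u)^*$ for every unitary $u\in\A$.
\end{enumerate}
Thus every twisted gauge transformation preserves symmetry and essential self-adjointness. In particular, all the gauge transforms of $D$ give essentially self-adjoint operators, with closures unitarily equivalent to $Q$.
\end{prop}
\begin{proof}
The operator $\Gamma V$ commutes with $\pi(\A)$. By \eqref{eq:shift}, $[X,\pi(b)]=y\,[D,\sigma_{-t}(b)]_\rho$ and $\pi(\rho^{-1}(a))y=y\pi(a)$, whence (i). One has $y\,\omega(t)=\omega(t-i)y$, while the formal adjoint of this operator is $\omega(t)^*y$. Testing on Gaussians gives (ii). For (iii),
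\[
\pi(u)\,y\,(D+\omega(t))\,\pi(u)^*=y\,\rho(u_t)(D+\omega(t))u_t^*=y\,(D+\omega^u(t)).
\]
The last statements follow, since $\pi(u)\cC=\cC$ is a core for $Q$.
\end{proof}

Condition (ii) is ordinary self-adjointness when $\omega(t)$ is constant. In general it differs from self-adjointness by an imaginary translation, and it is (ii) that is gauge invariant.

\begin{rem}
A real structure $J$ is included by passing to $A\otimes_{\max}JAJ^{-1}$, with the group $a\otimes JbJ^{-1}\mapsto\sigma_t(a)\otimes J\sigma_{-t}(b)J^{-1}$. This has the same growth, and its twist sends $\Ad(u)=uJuJ^{-1}$ to $\rho(u)J\rho(u)J^{-1}$. So (iii) covers the twisted adjoint action of \cite[\S4.2]{LM}. Likewise, for any projection $e\in M_N(\A)$, the operator $\pi(e)Q\pi(e)$ is symmetric on $\cC^N$, with horizontal part $y\,\rho(e_t)De_t$. No lift of $\rho$ to the module $e\A^N$, as assumed in \cite[\S3.3]{LM}, is needed for this.
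\end{rem}

\section{Optimality}\label{sec:opt}

Both results of this section bound the summability of \emph{every} representative of a class. Let $F$ now denote any Fredholm module with $F=F^*=F^{-1}$, and for a fixed $r>1$ let
\[
\ell(b)=\|[F,b]\|_r
\]
be the Schatten norm of the commutator. The module is $r$-summable over a subalgebra if $\ell$ is finite on it. By Lemma~\ref{lem:ell}, the index of a projection or a unitary $\beta$ is at most $\ell(\beta)^r$ in absolute value. We shall produce elements with large index and small $\ell$. The bounds obtained apply to spectral triples as well, by Lemma~\ref{lem:phase}.

\subsection{The hypoelliptic dimension}

Let $P_n$ be the bundle of Euclidean metrics on the tangent spaces of $\T^n$, and $\nu=n(n+1)/2$. Let $\Lambda$ be a cocompact lattice in $G=PSL_2(\R)$. It acts on the circle by M\"obius maps, so $\Lambda^n$ acts on $\T^n$ and on $P_n$.

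\begin{thm}\label{thm:opt}
Let $F$ be a Fredholm module over $C_0(P_n)\rtimes\Lambda^n$ whose index on the Bott element of a ball in $P_n$ is not zero. If $F$ is $r$-summable over $C_c^\infty(P_n)\rtimes_{\rm alg}\Lambda^n$, then $r\geq\nu+2n$.
\end{thm}

We begin with one factor. Put
\[
\nn_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad g(x,s)=\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad \mathsf N=\{\nn_t:t\in\R\}.
\]
Then $P_1\simeq G/\mathsf N$, and $z=(x,s)\mapsto g(z)\mathsf N$ is a chart. The horocycle flow $h_t(\Lambda g)=\Lambda g\nn_t$ acts on the compact manifold $\Sigma=\Lambda\backslash G$.

Fix a smooth embedding $\phi$ of $\Sigma$ in a Euclidean space. Take a real $\xi_1\in C_c^\infty(\R)$ with $\int\xi_1^2=1$, supported so close to $0$ that $\tilde\phi=\int\xi_1(t)^2\,\phi\circ h_t\,dt$ is still an embedding. Take a real $\xi_0\in C_c^\infty(\R^2)$ equal to $1$ on a small square $\Omega_1$ about the origin. We choose the supports so small that the support of $\xi(g(z)\nn_t)=\xi_0(z)\xi_1(t)$ is disjoint from its non-trivial $\Lambda$-translates. Define vector valued functions on $P_1$ by
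\[
\Phi_\tau(z)=\xi_0(z)^2\,\tilde\phi\big(\Lambda g(z)\nn_\tau\big).
\]
They oscillate at scale $\tau^{-2}$ in $x$. The point is that their commutators grow only linearly in $\tau$.

\begin{lem}\label{lem:flow}
Let $Y$ be a manifold with trivial action, and $\chi\in C_c^\infty(Y)$ with $0\leq\chi\leq1$. If $\ell$ is finite on $C_c^\infty(P_1\times Y)\rtimes_{\rm alg}\Lambda$, then for integers $\tau\geq0$ each component satisfies
\[
\ell(\Phi_\tau\otimes\chi^{2\tau+3})\leq C(1+\tau).
\]
\end{lem}
\begin{proof}
We use Green's imprimitivity module $E$ over $C_0(P_1)\rtimes\Lambda$ \cite[Ch.~4]{Wi}. It is the completion of $C_c^\infty(G)$ for
\[
(\eta\cdot fU_\gamma)(g)=\eta(\gamma g)f(\gamma g\mathsf N),\qquad
\la\zeta,\eta\ra=\sum_\gamma c_\gamma U_\gamma,\quad c_\gamma(g\mathsf N)=\int\bar\zeta(g\nn_t)\,\eta(\gamma^{-1}g\nn_t)\,dt .
\]
The algebra $C(\Sigma)$ acts on $E$ by multiplication. The translations $(R_t\eta)(g)=\eta(g\nn_t)$ are unitary, with generator $\partial$. Working with one component of $\phi$, the choice of $\xi$ gives
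\begin{equation}\label{eq:Phi}
\Phi_\tau=\la\xi,R_\tau\,\phi\,R_{-\tau}\,\xi\ra .
\end{equation}

Choose finitely many real $\psi_a\in C_c^\infty(G)$ with $\sum_{a,\gamma}\psi_a(\gamma g)^2=1$, each supported in a box $\{g_a\,g(z)\nn_t:|t|<1\}$. Let $e_{a,j}=(2\pi)^{-1/2}\psi_ae^{ijt}$ for $j\in\Z$, where $t$ is the coordinate of that box. Fourier inversion in $t$ gives $\eta=\sum_{a,j}e_{a,j}\la e_{a,j},\eta\ra$ for $\eta\in C_c^\infty(G)$. Abbreviate the index $(a,j)$ to $I$, and put $|I|=1+|j|$. Then $\iota(\eta)=(\la e_I,\eta\ra)_I$ is an isometry, and $S\mapsto[S]=(\la e_I,Se_J\ra)_{I,J}$ is a $*$-homomorphism with $[S]\iota(\eta)=\iota(S\eta)$. Thus
\[
\Phi_\tau=\iota(\xi)^*\,[R_1]^\tau\,[\phi]\,[R_{-1}]^\tau\,\iota(\xi).
\]
Tensor each of these $2\tau+3$ factors with $\chi$, and expand the commutator with $F$ by the Leibniz rule. We need two estimates.

First, the entries of $[R_{\pm1}]$, $[\phi]$ and $\iota(\xi)$ are sums $\sum c_\gamma U_\gamma$ over a fixed finite subset of $\Lambda$. The $c_\gamma$ are supported in a fixed compact set, and their $C^1$ norms grow polynomially in $|I|,|J|$. Apply Lemma~\ref{lem:ell}(b) to fixed functions that embed a neighbourhood of this set times the support of $\chi$. It shows that $\ell$ of these entries, tensored with $\chi$, grows polynomially too.

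Second, the partial products on either side of the commutator are, up to adjoints and powers of $\chi$, columns $\iota(\zeta)$ with $\zeta=R_t\xi$ or $\zeta=R_t\phi R_{-\tau}\xi$. Since $R_t$ is unitary and commutes with $\partial$, the norms $\|\partial^l\zeta\|_E$ are bounded independently of $t$ and $\tau$. Integration by parts along the flow gives $\|\la e_I,\zeta\ra\|\leq C_l|I|^{-l}$ for every $l$, uniformly.

Each of the $2\tau+3$ terms is therefore a series over $I,J$ that converges absolutely in $\LL^r$, with a uniform bound.
\end{proof}

\begin{lem}\label{lem:sep}
Let $\Omega_1$ be small enough. Let $d\geq1$ and $L\geq2$ be integers, $T=L^d$, and $\mathcal T=\{0\}\cup\{L^l,2L^l:0\leq l\leq d\}$. There is $c>0$, independent of $L$, such that for $z,z'\in\Omega_1$
\[
\max_{\tau\in\mathcal T}|\Phi_\tau(z)-\Phi_\tau(z')|\geq c\,L^{-2}\min\big(1,\ T^2|x-x'|+T|s-s'|\big).
\]
\end{lem}
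\begin{proof}
With $\alpha=e^{(s'-s)/2}$ and $\beta=e^{(s+s')/2}(x'-x)$, one computes
\[
\Delta(\tau):=\nn_{-\tau}\,g(z)^{-1}g(z')\,\nn_\tau-1=\begin{pmatrix}\alpha-1-\tau\beta&\tau(\alpha-\alpha^{-1})-\tau^2\beta\\ \beta&\alpha^{-1}-1+\tau\beta\end{pmatrix}.
\]
Let $\mu(\tau)=\sup_{[0,2\tau]}\|\Delta\|$. As $\Delta$ is a polynomial of degree at most two, for $\tau\geq1$ one has, up to fixed constants,
\[
\mu(\tau)\asymp\tau^2|x-x'|+\tau|s-s'|\asymp\max\big(\|\Delta(0)\|,\|\Delta(\tau)\|,\|\Delta(2\tau)\|\big).
\]
Since $\Sigma$ is compact and $\tilde\phi$ is an embedding, there is $\varepsilon>0$ such that $|\Phi_\tau(z)-\Phi_\tau(z')|\asymp\|\Delta(\tau)\|$ whenever $\|\Delta(\tau)\|\leq\varepsilon$.

Shrink $\Omega_1$ so that $\mu(1)\leq\varepsilon$, and let $l\leq d$ be the largest index with $\mu(L^l)\leq\varepsilon$. The maximum in the statement is at least $c\,\mu(L^l)$. If $l=d$ we are done. Otherwise $\mu(L^l)\geq cL^{-2}\mu(L^{l+1})\geq cL^{-2}\varepsilon$.
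\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We may assume $r>1$. A metric on $\T^n$ is given by the lengths of the coordinate vectors and the cosines of their angles. The group $\Lambda^n$ preserves the cosines. So $P_n\simeq P_1^n\times Z$, with trivial action on an open set $Z\subset\R^{\nu-n}$. Let $\Omega=\Omega_1^n\times\Omega'$, with $\Omega'$ a closed cube in $Z$.

Fix $d$, and let $L\to\infty$. Let $\Psi$ be the map whose components are the following functions in $C_c^\infty(P_n)$:
\begin{itemize}
\item for each factor $P_1$ and each $\tau\in\mathcal T$, the functions of Lemma~\ref{lem:flow}, with $\chi=1$ on the remaining factors of $\Omega$;
\item $T$ times fixed functions that agree on $\Omega$ with the coordinates $\zeta$ of $Z$.
\end{itemize}
Their number does not depend on $L$, and each has $\ell=O(T)$. By Lemma~\ref{lem:sep}, on $\Omega$,
\[
|\Psi(z)-\Psi(z')|\geq cL^{-2}\min(1,\delta_T),\qquad \delta_T=\sum_{i=1}^n\big(T^2|x_i-x_i'|+T|s_i-s_i'|\big)+T|\zeta-\zeta'| .
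\]

Fix a cube in the interior of $\Omega$. It contains at least $cT^{3n}T^{\nu-n}=cT^{\nu+2n}$ disjoint boxes, with sides $T^{-2}$ in the variables $x_i$ and $T^{-1}$ in the others. Take a smooth Bott element that is constant outside the unit cube; it is a projection or a unitary, according to the parity of $\dim P_n$. Let $\beta$ be a rescaled copy of it in each box, and constant elsewhere. Then the index of $\beta$ is at least $cT^{\nu+2n}$ in absolute value.

On the other hand $\|\beta(z)-\beta(z')\|\leq C\min(1,\delta_T)$. Lemma~\ref{lem:ell}(b), applied to the entries of $\beta$ minus its constant value, gives $\ell(\beta)\leq CL^2T$. Hence $L^{d(\nu+2n)}\leq CL^{(d+2)r}$ for all large $L$. So $r\geq(\nu+2n)\,d/(d+2)$, and $d$ is arbitrary.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(i)] For every $n$, no spectral triple over $C_c^\infty(P_n)\rtimes_{\rm alg}\mathrm{Diff}^+(\T^n)$ that restricts to a non-zero multiple of the fundamental class of $P_n$ has dimension less than $\nu+2n$. The same holds for any class with non-zero Bott index. So the dimension found in \cite{CM95} is optimal.
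\item[(ii)] For the twisted triple of $C^\infty(S^1)\rtimes_{\rm alg}\Lambda$, where $p=k=1$, the bound $3$ of Theorem~\ref{thm:main} cannot be lowered by any spectral triple over $\B$ in the same class.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), restrict to $\Lambda^n$ and use Lemma~\ref{lem:phase}. In (ii) one has $B\simeq C_0(P_1)\rtimes\Lambda$. The group $\sigma$ fixes $C(S^1)$, so the dual class restricts to the fundamental class of $P_1=S^1\times\R$. Every compact subset of $P_1$ is embedded by finitely many functions in $\B$. By Lemma~\ref{lem:ell}(b), summability over $\B$ thus implies summability over $C_c^\infty(P_1)\rtimes_{\rm alg}\Lambda$.
\end{proof}

\subsection{Faster than polynomial growth}

The hypothesis \eqref{eq:growth} cannot be replaced by any weaker growth bound.

\begin{thm}\label{thm:fail}
Let $\Phi:[0,\infty)\to[1,\infty)$ be increasing, with $\log\Phi(t)/\log t\to\infty$. There is an even twisted spectral triple with modular twist such that:
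\begin{enumerate}
\item[(i)] it has dimension at most $p$ for every $p>0$, and $\|[D,\sigma_t(b)]_\rho\|=O(\Phi(|t|))$ for $b\in\A$;
\item[(ii)] $\sign(D)$ is a Fredholm module over $A$, and the Thom transform of its class has no representative that is finitely summable over $\B$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{The triple.} For $j\geq2$ put
\[
N_j=2^j,\quad R_j=\min\big(e^{N_j},\Phi(N_j/100)\big),\quad k_j=\Big(\frac{\log R_j}{\log N_j}\Big)^{1/2},\quad m_j=\lceil N_j^{k_j}\rceil .
\]
Then $k_j\to\infty$, and $\sum_jN_jm_jR_j^{-p}<\infty$ for all $p>0$.

On $\ell^2(\Z/N_j)$ let $U_j^+$ be the cyclic shift, and $U_j^-$ the same shift with the sign changed on the edge from $N_j/2$ to $N_j/2+1$. Thus $(U_j^\pm)^{N_j}=\pm1$. On $\HH_j=\ell^2(\Z/N_j)\oplus\C e$, with $e$ a unit vector, define
\[
g_j^\pm=\tfrac12(U_j^\pm+U_j^{\pm*})\oplus0,\qquad a_j=|\delta_0\ra\la e| .
\]
Let $\HH^+=\HH^-=\bigoplus_j\HH_j\otimes\C^{m_j}$. On $\HH=\HH^+\oplus\HH^-$ let $g$ and $a$ act by $g_j^\pm$ and $a_j$. Let $D_0$ exchange the two $j$-th blocks and multiply by $R_j$. Put $\sigma_z=\Ad e^{izg}$ and $D=e^{g/2}D_0e^{g/2}$. Let $\A$ be the unital $*$-algebra generated by the $\sigma_z(a)=e^{izg}a$, and $A$ its closure.

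The vectors $(g_j^+)^n\delta_0$ and $(g_j^-)^n\delta_0$ agree for $n<N_j/2$. Hence
\[
\|e^{izg_j^+}\delta_0-e^{izg_j^-}\delta_0\|\leq2\sum_{n\geq N_j/2}\frac{|z|^n}{n!}\leq2e^{-2N_j+e^4|z|}.
\]
So the $j$-th block of $[D_0,\sigma_z(a)]$ has norm at most $2$ if $N_j\geq e^4|z|$. Otherwise its norm is at most $2e^{|\mathrm{Im}\,z|}\Phi(e^4|z|/100)$. As $e^4<100$, \eqref{eq:conf} and the Leibniz rule give (i).

On the $j$-th block, $\sign(D)$ is given by the phase of $e^{g_j^-/2}e^{g_j^+/2}$ and its adjoint. This phase fixes $e$. It is a limit, uniform in $j$, of noncommutative polynomials in $g_j^\pm$, and it would be $1$ if the two were equal. For large $j$, a fixed polynomial applied to $\delta_0$ does not distinguish $g_j^+$ from $g_j^-$. So the blocks of $[\sign(D),\sigma_z(a)]$ tend to zero in norm, and $\sign(D)$ is a Fredholm module.

\emph{Elements of large index.} The Chebyshev polynomial $T_N$ is bounded, independently of $N$, on $[-1-N^{-2},1+N^{-2}]$. By Markov's inequality and a cut-off, $T_{N_j}|_{[-1,1]}$ extends to a function $\kappa_j\in C_c^\infty(-2,2)$ whose first three derivatives are $O(N_j^6)$. Write $\kappa_j(x)=\int\hat\kappa_j(t)e^{itx}dt$, so that $\int(1+|t|)|\hat\kappa_j(t)|\,dt=O(N_j^6)$. Put
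\[
c_j=a^*\kappa_j(g)a=\int\hat\kappa_j(t)\,a^*\sigma_t(a)\,dt\in A .
\]
Recall that $T_N(\frac12(U+U^*))=\frac12(U^N+U^{-N})$ for a unitary $U$. So on the block $(i,\pm)$, $c_j$ is $|e\ra\la e|$ times $1$, $\pm1$ or $0$, according as $i<j$, $i=j$ or $i>j$. Hence $E_j=\frac12(c_j^2-c_j)$ is a $\sigma$-invariant projection of rank $m_j$, contained in $\HH^-$. Its index is $-m_j$.

Let $u$ be a smooth unitary function on $\R$ with winding number one and $u-1$ compactly supported. By naturality of $\Theta$, the dual class has index $\pm m_j$ on $u_j=1+\pi(E_j)(u(s)-1)$.

\emph{Their commutators.} Suppose that a representative of the dual class is $r$-summable over $\B$, with $r>1$. Let $f\in C_c^\infty(\R)$ equal $1$ on the support of $u-1$. The operator $s+g$ commutes with $\pi(A)$, $s$ and $g$, and $\|g\|\leq1$. So any word in $\pi(a)$, $\pi(a^*)$ and the $\lambda_t$ maps the range of $f(s)$ into the spectral subspace of $s$ for $I=\mathrm{supp}f+[-2,2]$. Choose real $\tilde s,\chi\in C_c^\infty(\R)$ equal to $s$ and $1$ on $I$. In the faithful regular representation, hence in $B$,
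\[
\pi(a^*\sigma_t(a))f(s)=\pi(a^*)\lambda_t\pi(a)\lambda_{-t}f(s)=\pi(a^*)\chi(s)\;e^{-it\tilde s(s)}\;\pi(a)\chi(s)\;e^{it\tilde s(s)}\;f(s).
\]
By Lemma~\ref{lem:ell}(a), $\ell$ of this element is $O(1+|t|)$. So $b_j=\pi(c_j)f(s)$ has bounded norm and $\ell(b_j)=O(N_j^6)$. Since $u_j=1+\frac12(b_j^2-b_j)(u(s)-1)$, one gets $m_j\leq\ell(u_j)^r=O(N_j^{6r})$. This contradicts $k_j\to\infty$.
\end{proof}

\appendix
\section{Estimates without twist}

The first lemma is a variant, for quadratic forms, of an argument in \cite{SWW,FGM}. The other two collect standard facts in the form used above.

\begin{lem}\label{lem:damp}
Let $Q$ be self-adjoint, $b$ bounded and $0\leq\alpha<1$. Suppose that on $\Dom Q$ the form $\mathfrak c(\psi,\varphi)=\la Q\psi,b\varphi\ra-\la\psi,bQ\varphi\ra$ satisfies
\[
|\mathfrak c(\psi,\varphi)|\leq C\|\la Q\ra^{\alpha/2}\psi\|\,\|\la Q\ra^{\alpha/2}\varphi\| .
\]
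Then $b$ preserves the domain of $Q\la Q\ra^{-\alpha}$, and its commutator with this operator has norm at most $C$.
\end{lem}
\begin{proof}
The space $\Dom Q$ is a core for $Q\la Q\ra^{-\alpha}$, so it is enough to bound the commutator as a form on it. For $\alpha=0$ this is the hypothesis. Otherwise,
\[
\la Q\ra^{-\alpha}=\int_0^\infty(\la Q\ra^2+r)^{-1}d\mu(r),\qquad d\mu=\pi^{-1}\sin(\pi\alpha/2)\,r^{-\alpha/2}dr .
\]
The operator $Q(\la Q\ra^2+r)^{-1}$ is the mean of the resolvents $(Q+z)^{-1}$ at $z=\pm i(1+r)^{1/2}$, and
\[
\la\psi,[(Q+z)^{-1},b]\varphi\ra=-\mathfrak c\big((Q+\bar z)^{-1}\psi,(Q+z)^{-1}\varphi\big).
\]
Now integrate, and use the Cauchy--Schwarz inequality together with
\[
\int\|\la Q\ra^{\alpha/2}(Q+z)^{-1}\varphi\|^2d\mu(r)=\|\varphi\|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ell}
Let $F=F^*=F^{-1}$ be a Fredholm module, $1<r<\infty$, and $\ell(b)=\|[F,b]\|_r$.
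\begin{enumerate}
\item[(a)] One has $\ell(bb')\leq\ell(b)\|b'\|+\|b\|\ell(b')$, and $\ell(e^{itb})\leq|t|\ell(b)$ for $b=b^*$. For norm convergent integrals, $\ell(\int b(t)\,dt)\leq\int\ell(b(t))\,dt$.
\item[(b)] Suppose the algebra contains $C_0(M)$. Let $\Psi=(\Psi_1,\dots,\Psi_N)$, with real $\Psi_i\in C_0(M)$, and let $\chi\in C_0(M)$, $|\chi|\leq1$, vanish outside $\Omega\subset M$. If $f=\chi f$ and $|f(z)-f(z')|\leq K|\Psi(z)-\Psi(z')|$ on $\Omega$, then
\[
\ell(f)\leq C_{r,N}\,K\sum\nolimits_i\ell(\Psi_i)+2\|f\|_\infty\,\ell(\chi).
\]
\item[(c)] If $\beta$ is a projection (even case) or a unitary (odd case) in a matrix algebra over the unitization, then $|\mathrm{Index}(\beta)|\leq\ell(\beta)^r$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the Leibniz rule, Duhamel's formula and the lower semicontinuity of Schatten norms.

For (b) we use the theorem of Kissin, Potapov, Shulman and Sukochev \cite{KPSS}: for commuting bounded self-adjoint operators $b_i$, a bounded operator $F$ and a Lipschitz function $h$ on $\R^N$,
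\[
\|[F,h(b_1,\dots,b_N)]\|_r\leq C_{r,N}\,\mathrm{Lip}(h)\sum\nolimits_i\|[F,b_i]\|_r .
\]
By McShane's extension, applied to real and imaginary parts, $f=h\circ\Psi$ on $\Omega$ for some $h$ with $\mathrm{Lip}(h)\leq2K$ and $\|h\|_\infty\leq2\|f\|_\infty$. Then $f=\chi\,h(\Psi)$ on $M$, and (a) applies.

For (c), let $\beta$ be a projection. If $\psi=\beta\psi$ and $\beta F\psi=0$, then $\|[F,\beta]\psi\|=\|\psi\|$. So the dimension of the kernel of $\beta F\beta$ on the range of $\beta$ is at most the number of singular values of $[F,\beta]$ that are at least $1$. For a unitary, argue in the same way with the kernels of $P\beta P$ and $P\beta^*P$ on the range of $P=\frac12(1+F)$.
\end{proof}

\begin{lem}\label{lem:phase}
Let $(\B,\widetilde\HH,\DD)$ be a spectral triple of dimension at most $q$, with $\B$ spanned by products of two elements. For every $r>\max(q,1)$, its class contains a Fredholm module with $F^2=1$ that is $r$-summable over $\B$.
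\end{lem}
\begin{proof}
Replace $\DD$ by $\left(\begin{smallmatrix}\DD&1\\1&-\DD\end{smallmatrix}\right)$ and $b$ by $b\oplus0$, so that $\DD$ is invertible. Let $F=\sign\DD$. Then
\[
[F,bb']=-\frac1\pi\int_\R(\DD+i\mu)^{-1}\big([\DD,b]b'+b[\DD,b']\big)(\DD+i\mu)^{-1}d\mu .
\]
Take $q<r'<r$. The operators $b'(\DD+i\mu)^{-1}$ and $(\DD+i\mu)^{-1}b$ are bounded in $\LL^{r'}$, and have operator norm $O(1/|\mu|)$. So their $\LL^r$ norms are $O(|\mu|^{r'/r-1})$, and the integral converges in $\LL^r$.
\end{proof}

All the algebras $\B$ considered above satisfy the hypothesis of this lemma, since a compactly supported function is its own product with a cut-off.

\end{document}
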